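\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{S}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}

\begin{document}
\title{Comon's Conjecture Fails in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comon's conjecture asserts that the rank and the symmetric rank of a symmetric tensor agree. It holds in dimension two and for complex Hankel tensors, and the smallest counterexample in the literature has dimension $27$. This article shows that it fails in dimension four, in every order $d\ge 59$ and over every field of characteristic zero. In dimension five, we prove that the difference between the two ranks is unbounded, and that the Klein form $x_1^{d-1}x_2+\cdots+x_5^{d-1}x_1$ is a counterexample for all $d\ge15$. The examples are obtained by gluing Hankel tensors along reducible curves. Dimension three is left open.
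\end{abstract}

\keywords{Comon's conjecture, symmetric rank, Hankel tensor, Waring decomposition, Cayley--Bacharach theorem}
\subjclass[2020]{15A69, 14N07}
\maketitle

\section{Introduction}

\subsection{Rank and symmetric rank}

Let $\Sym^d(\cpx^n)$ be the space of symmetric tensors of order $d$ and dimension $n$. The \emph{rank} and the \emph{symmetric rank} of $\mA\in\Sym^d(\cpx^n)$ are
\[
\rank(\mA)\coloneqq\min\Big\{r:\mA=\sum_{i=1}^r u_{i,1}\otimes\cdots\otimes u_{i,d}\Big\},\qquad
\rank_S(\mA)\coloneqq\min\Big\{r:\mA=\sum_{i=1}^r\lambda_iu_i^{\otimes d}\Big\}.
\]
The second number is the Waring rank of the form associated to $\mA$. Scalars and vectors are complex unless another field is named.

We always have $\rank(\mA)\le\rank_S(\mA)$, and Comon's conjecture \cite{CGLM} predicts equality. Equality is known when the rank is at most the order \cite{ZHQ}, which covers all binary tensors. It is also known when the rank is close to a flattening rank \cite{Fri}, and for cubic forms in four variables \cite{Sei}.

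The conjecture is false in large dimensions. Shitov \cite{Shi18} introduced a method of building counterexamples by adjoining slices. His first example contained an error \cite{Dra}, but the method later succeeded over the real and the complex numbers \cite{Shi24,WS}. Lovitz \cite{Lov} used it to obtain a cubic counterexample of dimension $27$, and his paper tabulates the earlier ones. Each adjoined slice costs a new variable, so these examples have many variables. Shitov also asked whether the two ranks can differ by more than one \cite[Problem 23]{Shi18}. Li \cite{Li1} obtained the differences two and three, in dimensions $54$ and $81$. For real tensors of order four, arbitrarily large differences are reported in \cite{Gen}; since the order is fixed, the dimension must then grow.

\subsection{Hankel tensors}

A tensor is \emph{Hankel} if its entries depend only on the sum of their indices. Equivalently, it has a Vandermonde decomposition, that is, a symmetric decomposition whose points lie on the rational normal curve. Nie and Ye \cite{NY} showed that this curve computes both ranks of a generic Hankel tensor of even order or of order three. They conjectured the same for the other odd orders, and they conjectured that $\rank=\rank_S$ for every Hankel tensor. These two conjectures have been settled in manuscripts of Colbrook and of Holden, respectively; we refer to the account in \cite{Li2}.

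Thus tensors that live on one rational normal curve obey Comon's conjecture. We study what happens when several such curves are glued into a curve of positive arithmetic genus.

\subsection{Contributions}

This article is concerned with two questions:
\begin{itemize}
\item How many variables does a counterexample to Comon's conjecture need?
\item In a fixed number of variables, how far apart can the two ranks be?
\end{itemize}

First, we show that four variables suffice. For every $d\ge59$ we construct $\mA\in\Sym^d(\mathbb{Q}^4)$ with
\[
\rank(\mA)\le 9d-28,\qquad \rank_S(\mA)=9d-27
\]
over every field of characteristic zero (Theorem~\ref{thm:four}). Hence $n=3$ is the only dimension in which the conjecture is undecided over $\cpx$.

Second, we show that there is no bound on the difference in five variables. For every $d$, some $\mA\in\Sym^d(\cpx^5)$ satisfies
\[
\rank_S(\mA)-\rank(\mA)\ge \sqrt d/6-20
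\]
(Theorem~\ref{thm:five} and Corollary~\ref{cor:five}).

Third, we give a counterexample with only five monomials. For $d\ge15$, the Klein form
\[
x_1^{d-1}x_2+x_2^{d-1}x_3+x_3^{d-1}x_4+x_4^{d-1}x_5+x_5^{d-1}x_1
\]
has symmetric rank $5d-5$ and rank at most $5d-6$ (Theorem~\ref{thm:klein}).

In all three results the shorter decomposition is symmetric in the first $d-1$ modes. So the partially symmetric version of the conjecture \cite[Question 1.2]{GOV} fails for the same tensors.

The idea is to find a shortest Waring decomposition whose $(d-1)$-st powers are linearly dependent. One term can then be removed at the price of symmetry. The dependence comes from the Cayley--Bacharach theorem, and the work lies in proving that the decomposition is shortest. Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:lower} reduces lower bounds for symmetric ranks to a classification of curves of small degree. Section~\ref{sec:klein} treats the Klein form, which is the simplest case. The two main theorems are proved in Sections~\ref{sec:four} and~\ref{sec:five}, and Section~\ref{sec:open} lists open questions.

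\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
The $e_i$ are the standard basis vectors and the $x_i$ are the coordinates. A nonzero vector and the point it defines in $\PP^{n-1}$ get the same name. We identify $\sum\lambda_pp^{\otimes d}$ with the functional $f\mapsto\sum\lambda_pf(p)$ on forms of degree $d$.

A \emph{curve} is a reduced projective scheme of pure dimension one; it may be reducible or disconnected. Unions, intersections and inclusions are meant as schemes, and forms are dehomogenized in local arguments. For a finite scheme $Z$ and a form $f$, the scheme $Z:f$ is defined by the ideal $(I_Z:f)$. Its degree is $\deg Z-\deg(Z\cap\{f=0\})$. We often use that
\begin{equation}\label{eq:residual}
Z\subseteq P\cup N\ \text{ and }\ f\in I_P\quad\Longrightarrow\quad Z:f\subseteq N .
\end{equation}

\subsection{Jets and residues}

A \emph{jet} of length $a\ge2$ is a subscheme of $\PP^{n-1}$ isomorphic to $\operatorname{Spec}\cpx[t]/(t^a)$. A jet of length two is a \emph{tangent vector}.

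\begin{definition}
Let $Z$ be a finite, nonempty, disjoint union of jets, and let $z$ be a linear form with no zero on $Z$. A tensor $\mA\in\Sym^d(\cpx^n)$ is \emph{carried by $Z$} if $\mA(f)=\mu(f/z^d)$ for a functional $\mu$ on $\mO_Z$ that is nonzero on the socle element $t^{a-1}$ of each jet.
\end{definition}

The choice of $z$ does not matter. The property is preserved if we add a tensor that depends only on the restriction of $f$ to a proper subscheme of one jet.

Let $v(t)$ be a polynomial parametrization of a line or a smooth conic, of degree one or two, and let $g(t)\neq0$ be a polynomial. The residue theorem says that
\begin{equation}\label{eq:res}
\sum_{\zeta\in\PP^1}\Res_{\zeta}\frac{v(t)^{\otimes d}\,dt}{g(t)}=0 .
\end{equation}
A simple pole contributes a nonzero multiple of the $d$-th power of a point. A pole of order $a\ge2$ contributes a tensor carried by the jet of length $a$ of the curve at that point. In suitable coordinates, \eqref{eq:res} is a Vandermonde decomposition of a Hankel tensor, as in Sylvester's method \cite[Section~3]{NY}.

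The next identity is the elementary step of the substitution method.

\begin{lemma}\label{lem:exchange}
Suppose that $\mA=\sum_{p\in S}\lambda_pp^{\otimes d}$ and $\sum_{p\in S}\rho_pp^{\otimes(d-1)}=0$, with $\rho_q=1$ for some $q\in S$. Then
\[
\mA=\sum_{p\in S\setminus\{q\}}p^{\otimes(d-1)}\otimes(\lambda_pp-\lambda_q\rho_pq).
\]
\end{lemma}
\begin{proof}
Tensor the relation with $\lambda_qq$ and subtract it from $\mA$.
\end{proof}

\subsection{Hilbert functions and curves}

For a projective scheme $X$, let $h_X$ be its Hilbert function and put $\Delta h_X(k)=h_X(k)-h_X(k-1)$. We need three classical results.

\begin{theorem}[Macaulay, Gotzmann; see \cite{BGM,Green}]\label{thm:growth}
Let $X\subset\PP^{n-1}$ be a finite scheme.
\begin{itemize}
\item[(i)] If $\Delta h_X(k)\le k$, then $\Delta h_X(k+1)\le\Delta h_X(k)$.
\item[(ii)] If $\Delta h_X(k)=\Delta h_X(k+1)=s$ with $1\le s\le k$, then the forms of degree at most $k$ in $I_X$ generate a saturated $k$-regular ideal $J$, which defines a scheme of dimension one and degree $s$.
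\end{itemize}
\end{theorem}

We recall why $X$ need not be reduced here. For a general linear form $z$, the function $\Delta h_X$ is the Hilbert function of the quotient by $I_X+(z)$, so (i) is Macaulay's bound. In (ii), Gotzmann's theorem shows that the image of $J$ modulo $z$ is $k$-regular, and that its quotient ring has Hilbert polynomial $s$. Its syzygies are therefore generated in degrees at most $k+1$. They lift to $J$, because $zg\in J$ with $\deg g\le k$ implies $g\in I_X$ and so $g\in J$. Hence $z$ is a nonzerodivisor modulo $J$, and (ii) follows.

\begin{theorem}[{\cite[Theorem 1.1 and the remark on reducible curves]{GLP}}]\label{thm:glp}
A curve $C$ of degree at most $c$ is $c$-regular. In particular, $I_C$ is generated in degrees at most $c$, and for $d\ge c$ every section of $\mO_C(d)$ comes from a form.
\end{theorem}

\begin{theorem}[Cayley--Bacharach; see \cite{EGH}]\label{thm:cb}
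Suppose that surfaces of degrees $d_1,d_2,d_3$ in $\PP^3$ meet in a set $S$ of exactly $d_1d_2d_3$ points. Then the powers $p^{\otimes(d_1+d_2+d_3-4)}$, $p\in S$, satisfy a linear relation in which every coefficient is nonzero.
\end{theorem}

\section{A lower bound for symmetric ranks}\label{sec:lower}

We compare a Waring decomposition with a short nonreduced scheme. This approach was used for forms of small border rank in \cite{BB,BGL}. Our use of \eqref{eq:residual} with a hyperplane in later sections follows \cite{BT,CCG}. Here we need a bound that is accurate to the last term on reducible curves.

Let $C$ be a curve containing a finite scheme $Z$. For a union $D$ of components of $C$, let $D'$ be the union of the other components, and define the \emph{weight}
\[
w(D)\coloneqq\deg\big(D\cap(D'\cup Z)\big)-2\chi(\mO_D).
\]
A plane curve of degree $a$ has $2\chi(\mO_D)=a(3-a)$, which is $2$ for lines and conics. A \emph{partition} of $C$ is an expression $C=D_1\cup\dots\cup D_l$ by curves without common components.

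\begin{theorem}\label{thm:lower}
Let $\mA\in\Sym^d(\cpx^n)$ be carried by $Z$. Let $c\ge2$ and $d\ge\max\{2c,\,c+\deg Z-1\}$, and suppose that
\begin{equation}\label{eq:hyp}
\rank_S(\mA)+\deg Z<(c+1)(d+2-c)+2h_Z(2)-12 .
\end{equation}
Then $Z$ lies on a curve $C$ of degree at most $c$ such that, for every partition $C=D_1\cup\dots\cup D_l$,
\begin{equation}\label{eq:lower}
\rank_S(\mA)\ge d\deg C-\sum_{i=1}^l w(D_i).
\end{equation}
\end{theorem}

\begin{proof}
Take a shortest decomposition $\mA=\sum_{p\in S}\lambda_pp^{\otimes d}$, and put $X=Z\cup S$ and $h=h_X$. Choose $z$ with no zero on $X$, and let $U_k\subseteq\mO_X$ be the image of the forms of degree $k$ under $f\mapsto f/z^k$. The difference of the two expressions for $\mA$ is a functional $\theta$ on $\mO_X$ with $\theta(U_d)=0$. Evaluation at a point kills the socle of a jet. Hence $\theta$ is nonzero on the socle of every local ring of $X$, even if $S$ meets $Z$. So $\theta$ vanishes on no nonzero ideal, and the pairing $\theta(uv)$ is nondegenerate. Since $U_c$ and $U_{d-c}$ are orthogonal,
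\begin{equation}\label{eq:orth}
h(c)+h(d-c)\le\deg X\le\rank_S(\mA)+\deg Z .
\end{equation}

\emph{Step 1: $\Delta h(d-c)\le c$.} Otherwise Theorem~\ref{thm:growth}(i) gives $\Delta h(k)\ge\min\{k+1,c+1\}$ for all $k\le d-c$. Then
\[
h(c)\ge h_Z(2)-6+\binom{c+2}{2},\qquad h(d-c)\ge h(c)+(c+1)(d-2c).
\]
Together with \eqref{eq:orth}, this contradicts \eqref{eq:hyp}.

\emph{Step 2: $X$ lies on a curve of degree at most $c$.} The $c+2$ numbers $\Delta h(d-c),\dots,\Delta h(d+1)$ are nonincreasing and lie between $0$ and $c$. So $\Delta h(k)=\Delta h(k+1)=s\le c\le k$ for some $k\le d$. We have $s\ge1$, since $s=0$ would give $U_d=\mO_X$. Let $V\supseteq X$ be the scheme of Theorem~\ref{thm:growth}(ii), and let $C$ be the reduced union of its one-dimensional components. Then $\deg C\le c$.

By regularity, every section of $\mO_V(d)$ comes from a form. If $p\in X$ were an isolated point of $V$, then $U_d$ would contain the ideal $\mO_{X,p}$ of $\mO_X$, which is impossible. So $S\subset C$. Now let $g\in I_C$ have degree $c$. The functional $u\mapsto\theta(gu)$ factors through $\mO_Z$ and kills $U_{d-c}$. This space maps onto $\mO_Z$, because $d-c\ge\deg Z-1$. Hence the functional is zero, and $g$ vanishes on $X$. By Theorem~\ref{thm:glp}, $X\subset C$. After discarding components, we may assume that no smaller union of components of $C$ contains $X$.

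\emph{Step 3: counting points.} By Theorem~\ref{thm:glp}, $\theta$ kills the image of $H^0(\mO_C(d))$. So it factors through the connecting map $\mO_X\to H^1(\mI_{X/C}(d))$. By Serre duality it is induced by a homomorphism
\[
\varphi:\mI_{X/C}(d)\longrightarrow\omega_C .
\]
Suppose that $\varphi$ vanishes at the generic point of a component $D$. As $\omega_C$ is torsion free, $\varphi$ then factors through $\mI_{X\cap D'/D'}(d)$. By naturality of the connecting map, $\theta$ factors through $\mO_{X\cap D'}$. This forces $X\subset D'$, against the choice of $C$. Therefore $\varphi$ is injective.

Let $D$ be a member of a partition, and put $W=D\cap(D'\cup X)$. The subsheaf $\mI_{D'\cup X/C}$ of $\mI_{X/C}$ is an $\mO_D$-module isomorphic to $\mI_{W/D}$. So $\varphi$ embeds $\mI_{W/D}(d)$ in $\mathcal{H}om(\mO_D,\omega_C)=\omega_D$, with cokernel of finite length. Comparing Euler characteristics gives
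\[
d\deg D+\chi(\mO_D)-\deg W\le-\chi(\mO_D).
\]
The degree of $W$ is $\deg(D\cap(D'\cup Z))$ plus the number of points of $S$ on $D\setminus(D'\cup Z)$. There are thus at least $d\deg D-w(D)$ such points. Summing over the partition proves \eqref{eq:lower}.
\end{proof}

\section{The Klein form}\label{sec:klein}

In this section $n=5$ and indices are taken modulo $5$. Let $L_i\subset\PP^4$ be the line through $e_i$ and $e_{i+1}$; we call these lines the sides of the pentagon. Let $A_i$ be the tangent vector to $L_i$ at $e_i$, and put $Z=A_1\cup\dots\cup A_5$. The tensor
\[
\mK=\sum_{i=1}^5\mathcal{W}_i,\qquad \mathcal{W}_i(f)=\frac{\partial f}{\partial x_{i+1}}(e_i),
\]
is carried by $Z$. Its associated form is $d\sum_ix_i^{d-1}x_{i+1}$. The quadrics through $Z$ are spanned by the five monomials $x_ix_{i+2}$, whose common zero set is the pentagon. In particular $h_Z(2)=10$.

\begin{lemma}\label{lem:pentagon}
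Every curve $C\supset Z$ of degree at most $5$ is a union of five lines $M_1,\dots,M_5$ such that, for each $i$, either
\begin{itemize}
\item[(i)] $M_i=L_i$, or
\item[(ii)] $M_{i-1}=L_{i-1}$, and $M_i\ne L_{i-1},L_i$ is a line through $e_i$ in the plane $\Pi_i=\langle e_{i-1},e_i,e_{i+1}\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing tangent spaces gives the following observation.
\begin{itemize}
\item[$(*)$] If $M$ is a line and $A_i\subset L_{i-1}\cup M$, then $e_i\in M\subset\Pi_i$.
\end{itemize}

Suppose first that no connected component of $C$ contains $Z$. For $1\le k\le4$, any $k$ of the $A_i$ span a space of dimension at least $k$, with equality only if they are consecutive. A connected curve of degree $k$ spans at most a $\PP^k$. Since $\deg C\le5$, each connected component has some degree $k$, spans a $\PP^k$, and contains $k$ consecutive tangent vectors, say $A_1,\dots,A_k$. A finite hyperplane section of such a curve spans the hyperplane and has degree $k$, so it contains no collinear subscheme of degree three. But $L_i$ meets $A_i\cup A_{i+1}$ in degree three. Hence the component consists of $L_1,\dots,L_{k-1}$ and one more line. This line is $L_1$ if $k=1$, and otherwise $(*)$ applies.

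Now suppose that a connected component $C_0$ contains $Z$. Then $h_{C_0}(2)\le2\deg C_0+1\le11$, so the monomials $x_ix_{i+2}$ span a space of dimension at most one on $C_0$. If they all vanish, $C_0$ is the pentagon. Otherwise we may assume that they are all multiples of $x_1x_3$ on $C_0$. Let $N\neq\emptyset$ be the union of the components of $C_0$ that are not sides. Neither $x_1$ nor $x_3$ vanishes identically on any of them. So there are constants such that, on $N$,
\[
x_5=\alpha x_1,\qquad x_4=\beta x_3,\qquad \alpha x_2=\alpha'x_3,\qquad\beta x_2=\beta'x_1 .
\]
Thus $e_4,e_5\notin N$, and so $L_4,L_5\subset C_0$. Near $e_3$ the coordinate $x_4$ vanishes on $N\cup L_2$, so $L_3\subset C_0$ as well. If $e_2\notin N$, then $L_2\subset C_0$.

If $e_2\in N$, then $\alpha=\beta=0$. In this case $C_0=L_3\cup L_4\cup L_5\cup D$, where $D\subset\Pi_2$ has degree at most two and passes through $e_1$ and $e_2$. The equation $g(x_1,x_2,x_3)$ of $D$ vanishes on $L_5$, hence on $A_1$. Therefore $L_1\subset D$.

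In both cases $C_0$ contains four sides. So $N$ is a line, $C=C_0$, and $(*)$ applies.
\end{proof}

\begin{theorem}\label{thm:klein}
For $d\ge15$ we have $\rank(\mK)\le5d-6$ and $\rank_S(\mK)=5d-5$.
\end{theorem}

\begin{proof}
Put $\phi(t)=t^{d-1}-t+1$. A multiple root would satisfy both $t=(d-1)/(d-2)$ and $t^{d-2}=1/(d-1)$, so all roots are simple. By \eqref{eq:res},
\[
\sum_{\phi(\zeta)=0}\frac{(e_i+\zeta e_{i+1})^{\otimes d}}{\zeta^2\phi'(\zeta)}=e_{i+1}^{\otimes d}-e_i^{\otimes d}-\mathcal{W}_i,\qquad
\sum_{\phi(\zeta)=0}\frac{(e_i+\zeta e_{i+1})^{\otimes (d-1)}}{\zeta\phi'(\zeta)}=e_{i+1}^{\otimes (d-1)}-e_i^{\otimes (d-1)} .
\]
Sum both identities over $i$. The first gives a symmetric decomposition of $\mK$ with $5d-5$ points. The second shows that their $(d-1)$-st powers are dependent. By Lemma~\ref{lem:exchange}, $\rank(\mK)\le5d-6$.

Suppose that $\rank_S(\mK)\le5d-6$. Since $5d+4<6d-10$, Theorem~\ref{thm:lower} applies with $c=5$. Its curve is described by Lemma~\ref{lem:pentagon}. A line $M_i$ of type (ii) misses $e_{i\pm1}$, whereas $M_{i+1}=L_{i+1}$ and $M_{i\pm2}\subset\Pi_{i\pm2}$ can meet $\Pi_i$ only at these two points. So the five lines meet each other only at vertices.

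We bound the sum of the degrees $\deg(M_i\cap(M_i'\cup Z))$ vertex by vertex. At $e_i$, the line $M_i$ contributes at most $2$. The line $M_{i-1}$ contributes $0$ if it has type (ii), at most $2$ if $M_i$ has type (ii), and $1$ otherwise. The first two cases occur equally often, so the sum is at most $15$. Hence $\sum_iw(M_i)\le5$, and \eqref{eq:lower} gives $\rank_S(\mK)\ge5d-5$, a contradiction.
\end{proof}

\section{Rank relations in dimension four}\label{sec:four}

\subsection{Three conics}\label{ssc:conics}

We use coordinates $x_0,\dots,x_3$ on $\PP^3$ and write $H_i=\{x_i=0\}$. From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The plane $H_0$ contains the triangle with sides $L_i=H_0\cap H_i$, parametrized by
\[
\ell_i(t)=e_j+te_k .
\]
For $\nu\ne0$, consider the quadric
\[
Q=(x_0-x_1-x_2-x_3)^2-\nu(x_1x_2+x_2x_3+x_3x_1).
\]
It cuts $H_i$ in a smooth conic $K_i$, parametrized by
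\[
\kappa_i(t)=(1-\sqrt\nu\,t+t^2)e_0+e_j+t^2e_k .
\]
Define the finite schemes
\[
\Gamma_i=K_i\cap\{x_0=0\},\qquad B_i=K_i\cap\{x_0^2=0\},\qquad E_k=K_i\cap K_j,
\]
and let $\Gamma$, $B$ and $E$ be the respective unions. The scheme $\Gamma_i\subset L_i$ has degree two and misses the vertices of the triangle. If $\nu\neq4$, it consists of two points, and $B_i$ consists of two tangent vectors. If $\nu=4$, then $\Gamma_i$ is the tangent vector to $L_i$ at $\ell_i(1)$, and $B_i$ is a jet of length four. The scheme $E_k$ is the tangent vector to the line $H_i\cap H_j$ at $\eta_k=e_0+e_k$. In all cases $\deg(B\cup E)=18$ and $B:x_0=\Gamma$.

\begin{lemma}\label{lem:B}
Let $\Phi$ be a form of degree $d-3$ that cuts $K_1\cup K_2\cup K_3$ in $6(d-3)$ distinct points outside $B\cup E$. Then
\[
\mB=\sum_{i=1}^3\ i\sum_{\Phi(\kappa_i(\zeta))=0}\Res_\zeta\frac{\kappa_i(t)^{\otimes d}\,dt}{t^2(1-\sqrt\nu\,t+t^2)^2\,\Phi(\kappa_i(t))}
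\]
is a combination of the $d$-th powers of these points with nonzero coefficients, and $\mB$ is carried by $B\cup E$.
\end{lemma}

\begin{proof}
The zeros of $\Phi$ are simple poles. The remaining polar divisor of the $i$-th differential is $B_i\cup E_j\cup E_k$, with $E_j$ at $t=0$ and $E_k$ at $t=\infty$. By \eqref{eq:res}, we only have to check that the two leading terms at $E_k$ do not cancel. On a form $f$ with $f(\eta_k)=0$, the residues on $K_i$ and $K_j$ take the values $\pm\sqrt\nu\,(\partial f/\partial x_0)(\eta_k)/\Phi(\eta_k)$. They are multiplied by the distinct positive integers $i$ and $j$, so they do not cancel.
\end{proof}

The three conics are rigid in the following sense.

\begin{lemma}\label{lem:rigid}
Let $N\subset\PP^3$ be a curve with $N\cap H_0=\Gamma$ and $E\subset N$. Suppose that for each $i$ and each point $\gamma\in\Gamma_i$,
\begin{equation}\label{eq:contact}
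x_i=x_0u\ \text{ on $N$ near $\gamma$, for a regular function $u$ with }u(\gamma)=0 .
\end{equation}
Then $N=\tilde K_1\cup\tilde K_2\cup\tilde K_3$, where $\tilde K_i\subset H_i$ is a possibly reducible conic with $\tilde K_i\cap H_0=\Gamma_i$. Moreover, $E_k$ lies on at least one of $\tilde K_i$ and $\tilde K_j$.
\end{lemma}

\begin{proof}
The curve $N$ has degree six. It contains no line $H_i\cap H_j$, because such a line meets $H_0$ at a vertex. Let $N_i$ be the union of its components in $H_i$, and let $N_0$ be the union of the remaining ones. Since $N_i\cap H_0\subseteq\Gamma_i$, the degree $a_i$ of $N_i$ is at most two. The curve $N_0$ meets $H_0$ along $\Gamma_i$ with total multiplicity $2-a_i$, and $\deg N_0=\sum_i(2-a_i)$. We first note:
\begin{itemize}
\item[$(**)$] If $E_k\subset N_i\cup N_j$, then $E_k\subset N_i$ or $E_k\subset N_j$.
\end{itemize}
Indeed, suppose that neither curve contains $E_k$. Then both pass through $\eta_k$, and their local equations in $H_i$ and $H_j$ restrict to local parameters on $H_i\cap H_j$. After multiplication by a unit they agree on this line. They then glue to a function on $H_i\cup H_j$ that vanishes on $N_i\cup N_j$ but not on $E_k$. This proves $(**)$.

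By \eqref{eq:contact}, a branch of $N$ at a point of $\Gamma_i$ either lies in $H_i$ or meets $H_i$ with higher multiplicity than it meets $H_0$. If $a_i=0$, then $N$ meets $H_i$ with multiplicity at least three along $\Gamma_i$, and $N\cap H_i$ also contains $E_j$ and $E_k$. This gives $7\le\deg N$, which is false. So every $a_i$ is $1$ or $2$.

Suppose that $a_1=1$. Then $N_0$ meets $H_1$ with multiplicity at least two along $\Gamma_1$. So $\deg N_0\ge2$, and by symmetry we may assume $a_2=1$. Neither of the lines $N_1,N_2$ contains $E_3$, and $\eta_3\notin H_3$. By $(**)$, the curve $N_0$ passes through $\eta_3\in H_1$. So $\deg N_0\ge3$, which means $a_3=1$ and $\deg N_0=3$. For the same reason $N_0$ now passes through $\eta_2\in H_1$. This gives $\deg N_0\ge4$, a contradiction. Hence all $a_i=2$ and $N_0=\emptyset$. The last assertion is $(**)$.
\end{proof}

\begin{lemma}\label{lem:weights}
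Let $N$ be as in Lemma~\ref{lem:rigid}. Put $\epsilon_i=0$ if $\tilde K_i=K_i$, and $\epsilon_i=1$ otherwise.
\begin{itemize}
\item[(i)] Some form vanishing on $\tilde K_i\cup B_i$ has exactly $2+2\epsilon_i$ zeros on $L_i$, counted with multiplicity.
\item[(ii)] Let $C\supset Z$ be such that, in a neighborhood of $N$, we have $Z=B\cup E$ and $C=P\cup N$ with $P\subset H_0$. Then $w(\tilde K_i)\le6-2\epsilon_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $Q$ if $\epsilon_i=0$. Otherwise multiply $Q$ by a quadric that cuts out $\tilde K_i$ in $H_i$.

(ii) Let $Y$ be the union of $Z$ and the components of $C$ outside $\tilde K_i$. Near $\Gamma_i$ the form $x_0^2$ vanishes on $Y$. So these points contribute at most $4$ to $\deg(\tilde K_i\cap Y)$. One of $\tilde K_i,\tilde K_j$ contains $E_k$ and hence meets $H_i\cap H_j$ only at $\eta_k$. So these two conics have no other common point. Near $\eta_k$ we have $Y\subset H_j$, and the contribution there is at most $\deg(\tilde K_i\cap E_k)$. The same holds with $j$ and $k$ exchanged. Therefore
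\[
w(\tilde K_i)\le 4+\deg\big(\tilde K_i\cap(E_j\cup E_k)\big)-2 .
\]
The middle term is at most four. If it is at least three, then $\tilde K_i$ meets the smooth conic $K_i$ in a scheme of degree at least five, since both contain $\Gamma_i$. In that case $\tilde K_i=K_i$.
\end{proof}

\subsection{The counterexample}

In this subsection $\nu=4$ and $\sqrt\nu=2$, so that $Q$ is tangent to all six edges of the coordinate tetrahedron. Put $\gamma_i=\ell_i(1)$. Let $A_i$ be the tangent vector to $L_i$ at $\ell_i(0)=e_j$, and set
\[
A=A_1\cup A_2\cup A_3,\qquad Z=A\cup B\cup E,\qquad \deg Z=24 .
\]
Each side meets $A$ in degree three, and every other line of $H_0$ meets it in smaller degree. So no conic of $H_0$ contains $A$. A quadric through $Z$ would thus consist of $H_0$ and a plane containing $Z:x_0=\Gamma\cup E$. There is no such plane, so $h_Z(2)=10$.

\begin{proposition}\label{prop:nine}
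Every curve $C\supset Z$ of degree at most $9$ has the form $P\cup N$, where $P\subset H_0$ is a cubic containing $A$, and $N$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. Moreover, $\gamma_i\in P$ only if $L_i\subset P$.
\end{proposition}

\begin{proof}
Let $P$ be the union of the components of $C$ in $H_0$. Let $f(x_1,x_2,x_3)$ be its equation, with $f=1$ if $P$ is empty. Let $N$ be the union of the other components. By \eqref{eq:residual}, $N$ contains $Z:x_0=\Gamma\cup E$ and also $A:f$. Write $\deg N=\deg(N\cap H_0)=6+\delta$. Then
\[
\deg(A:f)\le\delta\le3-\deg f .
\]
If $\deg f=0$, the left side is $6$, and if $\deg f=1$, it is at least $3$. Both cases are impossible.

Suppose that $\deg f=2$. Then $A:f$ is a single vertex $p$, and $N\cap H_0=\Gamma\cup\{p\}$. As $f(p)=0$, there is a function $u$ near $p$ such that $f-x_0u$ vanishes on $N$. It also vanishes on $P$, hence on $A$. So $f$ vanishes on $A$ near $p$, which contradicts $p\in A:f$. We conclude that $\deg f=3$, $A\subset P$ and $N\cap H_0=\Gamma$. If $\gamma_i\in P$, then $P$ meets $L_i$ in degree at least four, so $L_i\subset P$.

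It remains to check \eqref{eq:contact}. Since $x_i$ vanishes on $\Gamma_i$, we have $x_i=x_0u$ on $N$ for some function $u$ near $\gamma_i$. Put $g=1$ if $\gamma_i\notin P$, and $g=f/x_i$ otherwise. In the second case $g$ is a quadric that vanishes at $e_k$, because the tangent vector $A_j$ at $e_k$ is transversal to $L_i$. It does not vanish on $L_i$, because $P$ is reduced. So in both cases $g$ does not vanish on $\Gamma_i$.

The function $g\cdot(x_i-x_0u)$ vanishes on $C$ near $\gamma_i$. Hence $g\,x_0u=0$ in $\mO_{B_i}\cong\cpx[t]/(t^4)$. In this ring $x_0$ has order two and $g$ has order at most one. Therefore $u(\gamma_i)=0$.
\end{proof}

\begin{proposition}\label{prop:fourlower}
If $d\ge59$, every $\mA\in\Sym^d(\cpx^4)$ carried by $Z$ has $\rank_S(\mA)\ge9d-27$.
\end{proposition}

\begin{proof}
Suppose that $\rank_S(\mA)\le9d-28$. Since $9d-4<10d-62$, Theorem~\ref{thm:lower} applies with $c=9$. By Proposition~\ref{prop:nine} and Lemma~\ref{lem:rigid}, its curve is $C=P\cup\tilde K_1\cup\tilde K_2\cup\tilde K_3$. Let $s$ be the number of sides contained in $P$. Partition $P$ into these $s$ sides and, if $s<3$, the residual curve of degree $3-s$. We show that these pieces and the three conics have total weight at most $27$. This contradicts \eqref{eq:lower}.

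Let $D$ be a piece of $P$ of degree $a$, and let $g_D(x_1,x_2,x_3)$ be the product of the equations of the other pieces. Inside $H_0$, the union of those pieces with $A$ has the ideal $g_D\cdot(I_A:g_D)$. It meets $D$ in a scheme of degree at most
\[
a(3-a)+\deg(A:g_D)=2\chi(\mO_D)+\deg(A:g_D).
\]
The conics and $B\cup E$ change the intersection only at points $\gamma_i\in D$, and then $L_i\subset P$. If $D\ne L_i$, then $x_i$ divides $g_D$, so $g_D$ already vanishes on $\tilde K_i\cup B_i$ and nothing is added. If $D=L_i$, we multiply $g_D$ by the form of Lemma~\ref{lem:weights}(i) and see that at most $2+2\epsilon_i$ is added. By Lemma~\ref{lem:weights}(ii), the total weight is therefore at most
\[
18+2s+\sum_D\deg(A:g_D).
\]

We bound the last sum at each vertex. A piece that misses the vertex contributes $0$, since $A\subset P$. If only one piece passes through the vertex, it contributes $2$. If two do, each contributes at most $1$. If three do, each contributes $0$. So a vertex contributes at most $2$. If both sides through a vertex lie in $P$, then one of them contains the tangent vector. Only this side can contribute, and it contributes at most $1$. There are $\binom s2$ vertices of this kind. The total weight is thus at most $24+2s-\binom s2$, which equals $24,26,27,27$ for $s=0,1,2,3$.
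\end{proof}

\begin{theorem}\label{thm:four}
For every $d\ge59$ there is a tensor $\mA\in\Sym^d(\mathbb{Q}^4)$ such that, over every field of characteristic zero,
\[
\rank(\mA)\le9d-28<9d-27=\rank_S(\mA).
\]
\end{theorem}

\begin{proof}
The three sides and the three conics $K_i$ form the curve $\{x_1x_2x_3=x_0Q=0\}$ of degree $9$. Let $\Phi$ be a product of $d-3$ general linear forms. It cuts this curve in a set $S$ of $9(d-3)$ distinct points outside $Z$.

We can make these points rational. The linear form $x_0+\sum_i(a_i-1)x_i$ takes the value $a_j-2t+a_kt^2$ at $\kappa_i(t)$. Choose nonzero rationals $v_1,v_2,v_3$ such that each $1-v_i^2$ is a rational square, and put $a_i=v_jv_k/v_i$. Then $1-a_ja_k=1-v_i^2$, so all three quadratics have rational roots. There are infinitely many choices for each $v_i$, and the map $v\mapsto a$ is dominant. Hence these planes are Zariski dense among all planes, and we take the factors of $\Phi$ among them.

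With $\mB$ as in Lemma~\ref{lem:B}, define
\[
\mA=\mB+\sum_{i=1}^3\ \sum_{\Phi(\ell_i(\zeta))=0}\Res_\zeta\frac{\ell_i(t)^{\otimes d}\,dt}{t^2(1-t)^2\,\Phi(\ell_i(t))}.
\]
This is a rational combination of the $9d-27$ powers $p^{\otimes d}$, $p\in S$. The set $S$ is cut out by surfaces of degrees $3$, $3$ and $d-3$. By Theorem~\ref{thm:cb}, the powers $p^{\otimes(d-1)}$ are dependent over $\cpx$, hence over $\mathbb{Q}$. By Lemma~\ref{lem:exchange}, $\mA$ has rank at most $9d-28$ over $\mathbb{Q}$.

Outside $S$, the differential on $L_i$ has double poles at $e_j$ and $\gamma_i$ and a simple pole at $e_k$. The first residue is carried by $A_i$. The other two depend only on the proper subschemes $\Gamma_i\subset B_i$ and $\{e_k\}\subset A_j$. By \eqref{eq:res} and Lemma~\ref{lem:B}, $\mA$ is carried by $Z$. So its complex symmetric rank is $9d-27$, by Proposition~\ref{prop:fourlower}. Finally, a decomposition over a field of characteristic zero is defined over a finitely generated subfield, and that subfield embeds in $\cpx$.
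\end{proof}

Neither rank changes when a tensor is padded with zeros. This gives the following.

\begin{corollary}
Comon's conjecture fails in $\Sym^d(\cpx^n)$ for all $n\ge4$ and $d\ge59$.
\end{corollary}

\section{Rank relations in dimension five}\label{sec:five}

We now attach many triples of conics to one triangle. Each triple saves one term. The cost of doing this for all of them at once stays bounded, because they vary in an algebraic family.

\begin{theorem}\label{thm:five}
Let $m\ge1$, $c=6m+3$ and $d\ge c^2$. There is a tensor $\mA\in\Sym^d(\cpx^5)$ with
\[
\rank(\mA)\le cd-25m+9,\qquad\rank_S(\mA)\ge cd-24m-9 .
\]
In particular, $\rank_S(\mA)-\rank(\mA)\ge m-18$.
\end{theorem}

\begin{proof}
Use coordinates $x_0,\dots,x_4$ on $\PP^4$, and let $\nu$ range over $5,6,\dots,m+4$. The coordinates $x_0,\dots,x_3$ identify the hyperplane $\Lambda_\nu=\{x_4=\nu x_0\}$ with $\PP^3$. For every $\nu$, the plane $H_0$ becomes $\Lambda=\{x_0=x_4=0\}$, with the same triangle $L_1\cup L_2\cup L_3$. In $\Lambda_\nu$, take the objects of Subsection~\ref{ssc:conics} with parameter $\nu$, and mark them with a superscript $\nu$. The set $\Gamma^\nu$ consists of the six points $\ell_i(\zeta)$ with $(1+\zeta)^2=\nu\zeta$, and these sets are pairwise disjoint. This time let $A_i$ be the jet of length \emph{four} of $L_i$ at $e_j$, and put
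\[
Z=A_1\cup A_2\cup A_3\cup\bigcup_\nu(B^\nu\cup E^\nu),\qquad\deg Z=18m+12 .
\]

\emph{Step 1: the terms on the conics.} The point
\[
q_\nu=e_0+e_1+\nu(e_2+e_4)
\]
lies on $K_3^\nu$, outside $Z$. Let $\Phi_\nu$ be a product of $d-3$ linear forms on $\Lambda_\nu$, general subject to one of them vanishing at $q_\nu$. Lemma~\ref{lem:B} gives a tensor $\mB_\nu$ carried by $B^\nu\cup E^\nu$. It has a symmetric decomposition, with nonzero coefficients, on a set $S_\nu\ni q_\nu$ of $6d-18$ points.

The set $S_\nu\cup\Gamma^\nu$ is cut out in $\Lambda_\nu$ by $Q^\nu$, $x_1x_2x_3$ and $x_0\Phi_\nu$, which have degrees $2$, $3$ and $d-2$. By Theorem~\ref{thm:cb}, its $(d-1)$-st powers satisfy a relation without zero coefficients. We apply Lemma~\ref{lem:exchange} to this set, with $q=q_\nu$ and with $\lambda_\gamma=0$ for $\gamma\in\Gamma^\nu$. The result is
\begin{equation}\label{eq:Bnu}
\mB_\nu=\mB_\nu'+\sum_{\gamma\in\Gamma^\nu}b_\gamma\,\gamma^{\otimes(d-1)}\otimes q_\nu,\qquad \rank(\mB'_\nu)\le6d-19,\qquad b_\gamma\ne0,
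\end{equation}
where each $\gamma$ is represented by its vector $\ell_i(\zeta)$.

\emph{Step 2: the terms on the sides.} Put
\[
g(t)=\prod_\nu\big((1+t)^2-\nu t\big),\qquad
\psi_i(t)=\ell_i(t)+t^4\big(t(e_0+e_1)+(1+t)^2(e_2+e_4)\big).
\]
The polynomial $g$ has $2m$ simple nonzero roots. At a root $\zeta$ of its $\nu$-th factor,
\begin{equation}\label{eq:psi}
\psi_i(\zeta)=\ell_i(\zeta)+\zeta^5q_\nu .
\end{equation}
Since $d+3-2m>2m$, there is a polynomial $\phi_i$ of degree $d+3-2m$ with
\[
\phi_i(\zeta)=\frac{\zeta}{g'(\zeta)\,b_{\ell_i(\zeta)}}\qquad\text{whenever }g(\zeta)=0 .
\]
It is coprime to $g$. After adding a general scalar multiple of $g$, we may assume that its roots are simple and nonzero. Consider the tensor-valued differential
\[
\Omega_i=\frac{\ell_i(t)^{\otimes(d-1)}\otimes\psi_i(t)}{t^4g(t)\phi_i(t)}\,dt .
\]
The numerator has degree $d+5$ and the denominator has degree $d+7$, so $\Omega_i$ is regular at infinity. Since $\psi_i\equiv\ell_i$ modulo $t^4$, its residue at $0$ is a symmetric tensor carried by $A_i$. By \eqref{eq:psi}, its residue at a root $\zeta$ of $g$, with $\gamma=\ell_i(\zeta)\in\Gamma^\nu$, is $b_\gamma\gamma^{\otimes(d-1)}\otimes q_\nu$ plus a multiple of $\gamma^{\otimes d}$. Define
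\[
\mA=\sum_\nu\mB'_\nu-\sum_{i=1}^3\ \sum_{\phi_i(\zeta)=0}\Res_\zeta\Omega_i .
\]
Then $\rank(\mA)\le m(6d-19)+3(d+3-2m)=cd-25m+9$. By the residue theorem and \eqref{eq:Bnu}, $\mA$ is the sum of the $\mB_\nu$, the three residues $\Res_0\Omega_i$, and multiples of the powers $\gamma^{\otimes d}$. So $\mA$ is symmetric and is carried by $Z$.

\emph{Step 3: the curves through $Z$.} Let $C\supset Z$ be a curve of degree at most $c$. Let $P$ be the union of its components in $\Lambda$, with equation $f(x_1,x_2,x_3)$, and let $N$ be the union of the others. Take a general hyperplane $H=\{y=0\}$ through $\Lambda$. It contains no component of $N$, and $y$ is a nonzero multiple of $x_0$ on each $\Lambda_\nu$. By \eqref{eq:residual}, $N$ contains all $\Gamma^\nu$, all $E^\nu$ and all $A_i:f$.

If some side $L_i$ is not in $P$, then $\deg(A_i:f)\ge4-\deg f$. This gives $\deg N=\deg(N\cap H)\ge6m+4-\deg f$, so $\deg C>c$. Hence $P$ contains the triangle. Comparing degrees, we find that $P$ equals the triangle and $N\cap H=\bigcup_\nu\Gamma^\nu$.

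As $N\cap H\subset\Lambda$, the functions $x_0/y$ and $x_4/y$ are regular on $N$. They are therefore constant on each component, so each component lies in a hyperplane through $\Lambda$. Each component also passes through some $\gamma\in\Gamma^\nu$. The curve $N$ is smooth at $\gamma$, because $N\cap H$ is reduced. So the hyperplane of that component contains $C$ near $\gamma$. It thus contains the tangent vector of $B^\nu$ at $\gamma$, and it must be $\Lambda_\nu$.

It follows that $N$ is a disjoint union of curves $N^\nu\subset\Lambda_\nu$ with $N^\nu\cap\Lambda=\Gamma^\nu$ and $E^\nu\subset N^\nu$. Near $\gamma\in\Gamma_i^\nu$, write $x_i=x_0u$ on $N^\nu$. Then $x_i-x_0u$ vanishes on $C=L_i\cup N^\nu$ near $\gamma$, and hence on $B_i^\nu$. This gives $u(\gamma)=0$. By Lemma~\ref{lem:rigid}, $N^\nu$ is a union of three conics $\tilde K_i^\nu$.

\emph{Step 4: the symmetric rank.} Suppose that $\rank_S(\mA)\le cd-24m-10$. No conic of $\Lambda$ contains all three $A_i$, so $h_Z(2)\ge6$. Since $d\ge c^2$, we have $d\ge c+\deg Z-1=4c+2$ and
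\[
\rank_S(\mA)+\deg Z<cd<(c+1)(d+2-c).
\]
So Theorem~\ref{thm:lower} applies. Its curve $C$ is as in Step 3 and has degree $c$. Partition it into the three sides and the $3m$ conics, and define $\epsilon_i^\nu$ as in Lemma~\ref{lem:weights}. The side $L_i$ meets the union of $Z$ and the other components in degree $4$ at $e_j$ and in degree $1$ at $e_k$. By Lemma~\ref{lem:weights},
\[
w(L_i)+\sum_\nu w(\tilde K_i^\nu)\le 4+1-2+\sum_\nu(2+2\epsilon_i^\nu)+\sum_\nu(6-2\epsilon_i^\nu)=8m+3 .
\]
Now \eqref{eq:lower} gives $\rank_S(\mA)\ge cd-24m-9$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:five}
For every $d$ there is $\mA\in\Sym^d(\cpx^5)$ with $\rank_S(\mA)-\rank(\mA)\ge\sqrt d/6-20$.
\end{corollary}
\begin{proof}
The claim is trivial for $d<81$. Otherwise take $m=\lfloor(\sqrt d-3)/6\rfloor$ in Theorem~\ref{thm:five}.
\end{proof}

\section{Conclusions and Questions}\label{sec:open}

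We have proved the following.
\begin{enumerate}
\item[1)] Comon's conjecture fails in dimension four, for all orders $d\ge59$ and all fields of characteristic zero (Theorem~\ref{thm:four}).
\item[2)] In dimension five, the difference between the symmetric rank and the rank is unbounded (Theorem~\ref{thm:five}).
\item[3)] The Klein form in five variables is a counterexample for all $d\ge15$ (Theorem~\ref{thm:klein}).
\end{enumerate}

The restrictions on $d$ come from Theorem~\ref{thm:lower}, and we do not claim that they are sharp. We have bounded the ranks of our examples from above but have not determined them. The main case that this article does not settle is the remaining dimension.

\begin{question}
Is $\rank(\mA)=\rank_S(\mA)$ for every $d$ and every $\mA\in\Sym^d(\cpx^3)$?
\end{question}

Theorem~\ref{thm:five} uses its fifth variable to keep the triples of conics in different hyperplanes. We do not know whether this can be avoided.

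\begin{question}
Is $\rank_S(\mA)-\rank(\mA)$ unbounded for complex symmetric tensors of dimension four?
\end{question}

\end{document}
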